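\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\re}{\mathbb{R}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\Ho}[1]{\mathcal{C}^{#1}}
\newcommand{\A}{A^s_{p,q}}
\newcommand{\seq}{\mathbf{a}_{p,q}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Non-smooth atomic representations, a direct proof]{Non-smooth atomic representations in Besov and Triebel--Lizorkin spaces, a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scharf characterized $B^s_{p,q}(\re)$ and $F^s_{p,q}(\re)$ by atoms with H\"older regularity and approximate moment conditions. We give a short proof of this theorem for the full range of parameters. One lemma cuts a band-limited function into atoms. Applied to the dyadic blocks of a distribution it gives one direction, and applied to the kernels defining the norm it gives the other. We need no result on the spaces beyond their definition, and no maximal inequality beyond the scalar one of Hardy and Littlewood. Scharf's theorems on pointwise multipliers and diffeomorphisms follow.
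\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a direct proof of the atomic representation theorem of Scharf \cite{Sch13} for the Besov spaces $B^s_{p,q}(\re)$ and the Triebel--Lizorkin spaces $F^s_{p,q}(\re)$. Background on these spaces can be found in Triebel \cite{Tri83,Tri92}.

The classical atoms of Frazier and Jawerth \cite{FrJ85,FrJ90} have bounded derivatives and vanishing moments. Triebel and Winkelvoss \cite{TrW96} relaxed the first requirement to a H\"older condition. Skrzypczak \cite{Skr98} relaxed the second to an estimate against test functions, which survives multiplication and changes of variables. Scharf's $(s,p)_{K,L}$-atoms, recalled in Definition \ref{Atoms}, combine the two. For the $F$-spaces his theorem says:

\smallskip
\textit{Let $K,L\geq0$ be real numbers with $K>s$ and $L>\sigma_{p,q}-s$. Then $F^s_{p,q}(\re)$ consists exactly of the series of $(s,p)_{K,L}$-atoms with coefficients in $f_{p,q}$, and the infimum of the coefficient norms is an equivalent quasi-norm.}
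\smallskip

The proof in \cite{Sch13} rests on a considerable amount of theory. The existence of a representation is taken from the smooth atomic theorem \cite[Theorem 13.8]{Tri97}. For the converse, the norm is first replaced by one built from compactly supported local means, using Rychkov's theorem \cite{Ryc99}. Single atoms are then estimated, and their summation is referred to \cite{Tri97}, where it depends on the Fefferman--Stein inequality \cite{FeS71}. A separate convergence lemma and the Fatou property complete the argument. The theorem was later carried over to variable exponents by Gon\c{c}alves and Kempka \cite{GoK16} and Gon\c{c}alves \cite{Gon20}; in the latter paper, too, maximal functions and local means are essential tools. The route of Frazier and Jawerth for classical atoms needs no local means. It uses a Calder\'on reproducing formula and Peetre's maximal inequality in one direction, separate decay estimates for the convolution of a kernel with an atom in the other, and the Fefferman--Stein inequality in both.

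Our observation is that \emph{both directions follow from the same decomposition}. A function with spectrum in a dyadic annulus is cut into atoms by inserting a partition of unity between $\Delta^N$ and $\Delta^{-N}$ (Lemma \ref{Cut}). Cutting the blocks $\check\varphi_j*f$ gives a representation of $f$. Cutting the kernels $\check\varphi_j(x-\cdot)$ reduces the converse to integrals of a product of two atoms, and the definition of an atom is already a bound for such integrals (Lemma \ref{Pair}). Convergence in $\Sw'$ is the case $j=0$ of the same bound. None of the tools listed in the previous paragraph is used. Besides calculus and the basic properties of the Fourier transform and of $L_p$, we assume only the scalar Hardy--Littlewood maximal theorem.

The individual devices are known. That a compactly supported kernel and an atom can be paired symmetrically is Scharf's idea \cite{Sch13}. Powers of the Laplacian are a customary source of moments, see \cite[Section 14]{Tri97} and the operator atoms in \cite{BBD18}. Replacing maximal functions by the averages of Section \ref{Averages} follows Diening, H\"ast\"o and Roudenko \cite{DHR09}; we bound these averages by the duality argument that Stein \cite{Ste70b} used for conditional expectations. Inequality \eqref{Nik} is the usual proof of Nikol'skii's inequality, cf.\ \cite[Section 1.3.2]{Tri83}, and \eqref{Count} is a local form of an estimate in \cite[Appendix A]{FrJ90}. What is new, to our knowledge, is the double use of Lemma \ref{Cut} and the short proof that results.

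Section 1 fixes the notation and Section 2 contains the whole proof. In Section 3 we recover the two applications of \cite{Sch13}, to pointwise multipliers and to diffeomorphisms, under the same hypotheses.

\section{Preliminaries}

All function spaces are taken over $\re$. We write $\Sw$ for the Schwartz space and $\Sw'$ for its dual with the weak topology. The Fourier transform is normalized so that $(\varphi\hat f)^\vee=\check\varphi*f$, and $\supp\hat f$ is called the spectrum of $f$. Constants $c$ may change from one occurrence to the next. They depend on the fixed parameters, but not on levels, positions, coefficients or individual atoms.

The Hardy--Littlewood operator $Mw(x)=\sup_{R>0}R^{-n}\int_{|x-y|<R}|w(y)|\,dy$ is bounded on $L_t$ for $1<t\leq\infty$, see \cite[Chapter I, Theorem 1]{Ste70a}.

\subsection{H\"older spaces}
For $t>0$ let $\lfloor t\rfloor$ be the largest integer \emph{strictly} less than $t$. The space $\Ho{t}$ consists of the $\lfloor t\rfloor$ times continuously differentiable functions with
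\[
 \|\psi|\Ho t\|=\sum_{|\alpha|\leq\lfloor t\rfloor}\sup_x|D^\alpha\psi(x)|
 +\sum_{|\alpha|=\lfloor t\rfloor}\sup_{x\neq y}\frac{|D^\alpha\psi(x)-D^\alpha\psi(y)|}{|x-y|^{t-\lfloor t\rfloor}}<\infty .
\]
We put $\Ho0=L_\infty$. The Leibniz rule gives $\|\psi_1\psi_2|\Ho t\|\leq c\,\|\psi_1|\Ho t\|\,\|\psi_2|\Ho t\|$, and the definition gives
\begin{equation}\label{Dil}
 \|\psi(2^{-j}\cdot)|\Ho t\|\leq\|\psi|\Ho t\|\leq2^{jt}\|\psi(2^{-j}\cdot)|\Ho t\|,\qquad j\in\N_0 .
\end{equation}

\subsection{Besov and Triebel--Lizorkin spaces}
Let $s\in\R$ and $0<p,q\leq\infty$, with $p<\infty$ in the $F$-case. We treat the two scales together. For a sequence $(h_j)_{j\in\N_0}$ of measurable functions put
\begin{align*}
 \|(h_j)|X\|&=\Big(\sum_j\|h_j|L_p\|^q\Big)^{1/q},&\tau&=\min(1,p)&&\text{in the $B$-case},\\
 \|(h_j)|X\|&=\Big\|\Big(\sum_j|h_j|^q\Big)^{1/q}\Big|L_p\Big\|,&\tau&=\min(1,p,q)&&\text{in the $F$-case},
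\end{align*}
with suprema if $q=\infty$. In both cases $\|\cdot|X\|^{\min(1,p,q)}$ is subadditive. The number
\[
 \sigma=\frac n\tau-n
\]
is the usual $\sigma_p$ in the $B$-case and the usual $\sigma_{p,q}$ in the $F$-case.

Let $R_0=\{|\xi|\leq2\}$ and $R_j=\{2^{j-1}\leq|\xi|\leq2^{j+1}\}$ for $j\in\N$. Fix smooth functions $\varphi_j$ with $\supp\varphi_j\subset R_j$, $\sum_j\varphi_j=1$ and $|D^\alpha\varphi_j|\leq c_\alpha2^{-j|\alpha|}$. The functions $\varphi_j(2^j\cdot)$ form a bounded subset of $\Sw$, so
\begin{equation}\label{Kernel}
 |\check\varphi_j(y)|\leq c_\kappa2^{jn}(1+2^j|y|)^{-\kappa}\qquad\text{for every }\kappa>0 .
\end{equation}
For $f\in\Sw'$ we write $f_j=\check\varphi_j*f$. Then $f=\sum_jf_j$ in $\Sw'$.

\begin{Definition}
The space $\A$ consists of all $f\in\Sw'$ for which $\|f|\A\|=\|(2^{js}f_j)|X\|$ is finite. It is $B^s_{p,q}(\re)$ in the $B$-case and $F^s_{p,q}(\re)$ in the $F$-case.
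\end{Definition}

\section{Atomic decompositions}

\subsection{General atoms}
For $\nu\in\N_0$ and $m\in\Z^n$ let $Q_{\nu,m}=2^{-\nu}(m+[-\frac12,\frac12]^n)$. Fix any $d>1$ and $C>0$, and let $dQ_{\nu,m}$ be the concentric cube with $d$ times the side length. Since $d>1$, there is a smooth function $\zeta$ with $\supp\zeta\subset dQ_{0,0}$ and $\sum_{k\in\Z^n}\zeta(\cdot-k)=1$.

\begin{Definition}\label{Atoms}
Let $K,L\geq0$ be real. A \emph{$[K,L]$-atom at $Q_{\nu,m}$} is a function $b$ such that
\begin{gather}
 \supp b\subset dQ_{\nu,m},\label{A1}\\
 \|b(2^{-\nu}\cdot)|\Ho K\|\leq1,\label{A2}\\
 \Big|\int\psi\,b\Big|\leq2^{-\nu(L+n)}\|\psi|\Ho L\|\quad\text{for all }\psi\in\Ho L.\label{A3}
\end{gather}
An \emph{$(s,p)_{K,L}$-atom at $Q_{\nu,m}$} is a function $a=C\,2^{-\nu(s-n/p)}b$ with $b$ as above.
\end{Definition}

The $(s,p)_{K,L}$-atoms are exactly those of \cite[Definition 2.1]{Sch13}. We have only separated the normalizing factor.

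\subsection{Sequence spaces}
With complex coefficients $\lambda=(\lambda_{\nu,m})_{\nu\in\N_0,m\in\Z^n}$ we associate the step functions
\begin{equation}\label{Step}
 g_\nu=2^{\nu n/p}\sum_m|\lambda_{\nu,m}|\,\chi_{Q_{\nu,m}},
\end{equation}
where $\chi_E$ is the characteristic function of $E$.

\begin{Definition}
The space $\seq$ consists of all $\lambda$ for which $\|\lambda|\seq\|=\|(g_\nu)|X\|$ is finite.
\end{Definition}

Cubes of one level overlap only in null sets. Hence $\seq$ is the usual space $b_{p,q}$ in the $B$-case and $f_{p,q}$ in the $F$-case, with the same quasi-norm as in \cite{Sch13,Tri97}.

\subsection{Averages}\label{Averages}
For $j\in\N_0$ and $0<r\leq1$ put
\[
 \eta_j(x)=2^{jn}(1+2^j|x|)^{-n-1},\qquad T^r_jh=(\eta_j*|h|^r)^{1/r}.
\]
The triangle inequality gives $\eta_j(y)\leq(1+2^j|x-y|)^{n+1}\eta_j(x)$, and therefore
\begin{equation}\label{Slow}
 T^r_jh(y)\leq(1+2^j|x-y|)^{(n+1)/r}\,T^r_jh(x).
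\end{equation}
H\"older's inequality gives
\begin{equation}\label{Sup}
 T^r_jh(x)\leq c\,2^{jn/p}\|h|L_p\|\qquad\text{if }r\leq p .
\end{equation}

\begin{Lemma}\label{Aver}
Let $0<r<\tau$. Then $\|(T^r_{i(j)}h_j)|X\|\leq c\,\|(h_j)|X\|$, uniformly in the choice of the levels $i(j)\in\N_0$.
\end{Lemma}

\begin{proof}
Put $P=p/r$ and $Q=q/r$. After taking $r$-th powers, we have to bound the map $(h_j)\mapsto(\eta_{i(j)}*h_j)$ on nonnegative sequences in $\ell_Q(L_P)$ or $L_P(\ell_Q)$. In the $B$-case this is Young's inequality. In the $F$-case we have $1<P<\infty$ and $1<Q\leq\infty$.

Suppose that $1\leq Q\leq P<\infty$, and let $w\geq0$ have norm one in $L_{(P/Q)'}$. We have $(\eta_i*h)^Q\leq c\,\eta_i*h^Q$ by H\"older's inequality, and $\eta_i*w\leq c\,Mw$ by summing over dyadic shells. As $\eta_i$ is even,
\[
 \int\sum_j(\eta_{i(j)}*h_j)^Q\,w\leq c\int\sum_jh_j^Q\,Mw\leq c\,\|(h_j)|L_P(\ell_Q)\|^Q .
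\]
The supremum over $w$ gives the bound. If $1<P<Q\leq\infty$, then $1\leq Q'<P'<\infty$, and the bound follows by duality because the map is its own transpose.
\end{proof}

\subsection{The atomic representation theorem}
We first cut a band-limited function into atoms.

\begin{Lemma}\label{Cut}
Let $K,L\geq0$ and $0<r\leq1$. There is a constant $c_0$ such that, for all $j\in\N_0$, every $u\in\Sw'$ with spectrum in $R_j$ and $T^r_ju<\infty$ is a locally finite sum
\[
 u=c_0\sum_{k\in\Z^n}T^r_ju(2^{-j}k)\,b_k
\]
with $[K,L]$-atoms $b_k$ at $Q_{j,k}$.
\end{Lemma}

\begin{proof}
We may assume $u\neq0$. Put $U=u(2^{-j}\cdot)$ and $\mu_k=T^r_0U(k)=T^r_ju(2^{-j}k)>0$. Let $N=0$ if $j=0$, and let $N$ be a fixed integer with $2N\geq L$ if $j\geq1$. Choose $\theta\in\Sw$ with spectrum in $\{|\xi|\leq3\}$ and $\hat\theta(\xi)=(-|\xi|^2)^{-N}$ near $2^{-j}R_j$. One $\theta$ serves all $j\geq1$. Then $U=\Delta^N(\theta*U)$, so
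\[
 U=\sum_kB_k,\qquad B_k=\Delta^N\big(\zeta(\cdot-k)\,(\theta*U)\big),\qquad\supp B_k\subset dQ_{0,k}.
\]

Since $U$ has compact spectrum, it is smooth and all its derivatives grow at most polynomially. For $x\in dQ_{0,k}$ and a multi-index $\alpha$, the function $v=(D^\alpha\theta)(x-\cdot)\,U$ is thus in $\Sw$, with spectrum in $\{|\xi|\leq5\}$. Fourier inversion gives $\sup|v|\leq c\int|v|$, whence
\begin{equation}\label{Nik}
 \int|v|\leq(\sup|v|)^{1-r}\int|v|^r\leq c\Big(\int|v|\Big)^{1-r}\int|v|^r .
\end{equation}
Using $|D^\alpha\theta|^r\leq c_\alpha\eta_0$ and \eqref{Slow}, we conclude that
\[
 |D^\alpha(\theta*U)(x)|\leq\|v|L_1\|\leq c\,\|v|L_r\|\leq c_\alpha T^r_0U(x)\leq c_\alpha\mu_k .
\]
By the Leibniz rule, $\|B_k|\Ho K\|\leq c\,\mu_k$. Moreover,
\[
 \Big|\int\psi(y)B_k(2^jy)\,dy\Big|\leq c\,\mu_k2^{-j(L+n)}\|\psi|\Ho L\| .
\]
If $j=0$ or $L=0$, this follows from the size and support of $B_k$. Otherwise $B_k$ annihilates polynomials of degree less than $2N$. We may then subtract from $\psi$ its Taylor polynomial of degree $\lfloor L\rfloor$ at $2^{-j}k$, and the remainder is at most $c\,2^{-jL}\|\psi|\Ho L\|$ on $dQ_{j,k}$. So $b_k=(c_0\mu_k)^{-1}B_k(2^j\cdot)$ satisfies \eqref{A1}--\eqref{A3} if $c_0$ is large enough.
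\end{proof}

For the rest of this section let $K,L\geq0$ satisfy $K>s$ and $L>\sigma-s$. Fix $0<r<\tau$ so close to $\tau$ that
\[
 \varepsilon=\min\Big(K-s,\;L+s+n-\frac nr\Big)>0 .
\]
We now test one level of an atomic series against atoms for which $K$ and $L$ have changed places.

\begin{Lemma}\label{Pair}
Let $\lambda\in\seq$, let $a_{\nu,m}$ be $(s,p)_{K,L}$-atoms at $Q_{\nu,m}$, and let $u=\sum_k\mu_kb_k$ with $[L,K]$-atoms $b_k$ at $Q_{j,k}$. Then for all $\nu\in\N_0$ and $x\in\re$
\begin{equation}\label{PairEst}
 2^{js}\sum_m\Big|\lambda_{\nu,m}\int a_{\nu,m}u\Big|
 \leq c\,2^{-\varepsilon|j-\nu|}\,T^r_{\min(j,\nu)}g_\nu(x)\sum_k2^{-jn}|\mu_k|\,(1+|2^jx-k|)^{(n+1)/r}.
\end{equation}
\end{Lemma}

\begin{proof}
Put $i=\min(j,\nu)$. By the triangle inequality and \eqref{Slow}, it suffices to treat $u=b_k$ and $x=2^{-j}k$. Apply \eqref{A3} to the atom of the finer level, with the other atom as $\psi$. By \eqref{Dil} and \eqref{A2},
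\begin{equation}\label{Two}
 2^{j(s+n)}\Big|\int a_{\nu,m}b_k\Big|\leq C\,2^{\nu n/p}\cdot
 \begin{cases}2^{-(j-\nu)(K-s)},&j\geq\nu,\\2^{-(\nu-j)(L+s+n)},&j<\nu.\end{cases}
\end{equation}
Let $I$ be the set of those $m$ for which the two supports meet. The cubes $Q_{\nu,m}$ with $m\in I$ lie in a ball $\{|y-x|\leq c\,2^{-i}\}$. Since $r\leq1$,
\begin{equation}\label{Count}
 \sum_{m\in I}2^{\nu n/p}|\lambda_{\nu,m}|
 \leq\Big(2^{\nu n}\int_{|y-x|\leq c2^{-i}}g_\nu(y)^r\,dy\Big)^{1/r}
 \leq c\,2^{(\nu-i)n/r}\,T^r_ig_\nu(x).
\end{equation}
Combining \eqref{Two} and \eqref{Count} gives the claim.
\end{proof}

\begin{Theorem}[Scharf \cite{Sch13}]\label{Main}
Let $s\in\R$ and $0<p,q\leq\infty$, with $p<\infty$ in the $F$-case. Let $K,L\geq0$ be real numbers with $K>s$ and $L>\sigma-s$, and fix $d>1$ and $C>0$.

\textup{(i)} If $\lambda\in\seq$ and the $a_{\nu,m}$ are $(s,p)_{K,L}$-atoms at $Q_{\nu,m}$, then
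\begin{equation}\label{Series}
 f=\sum_{\nu=0}^\infty\sum_{m\in\Z^n}\lambda_{\nu,m}a_{\nu,m}
\end{equation}
converges unconditionally in $\Sw'$, and $\|f|\A\|\leq c\,\|\lambda|\seq\|$.

\textup{(ii)} Every $f\in\A$ has such a representation with $\|\lambda|\seq\|\leq c\,\|f|\A\|$.

In particular $\|f|\A\|\sim\inf\|\lambda|\seq\|$, the infimum running over all representations \eqref{Series} of $f$.
\end{Theorem}

\begin{proof}
\emph{Step 1: convergence.} Let $\psi\in\Sw$. At level $0$, condition \eqref{A3} follows from size and support, up to the factor $d^n$. So $\zeta(\cdot-k)\psi$ is $d^n\|\zeta(\cdot-k)\psi|\Ho L\|$ times an $[L,K]$-atom at $Q_{0,k}$. Lemma \ref{Pair} with $j=0$ and $x=0$, together with \eqref{Sup}, gives
\begin{equation}\label{Conv}
 \sum_m\Big|\lambda_{\nu,m}\int a_{\nu,m}\psi\Big|
 \leq c\,2^{-\varepsilon\nu}\|\lambda|\seq\|\sum_k(1+|k|)^{(n+1)/r}\|\zeta(\cdot-k)\psi|\Ho L\| .
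\end{equation}
The last sum is a continuous seminorm on $\Sw$. Summing over $\nu$, we see that \eqref{Series} converges absolutely on each $\psi$ and defines an element $f$ of $\Sw'$.

\emph{Step 2: cutting the kernel.} We have $f_j(x)=f(u)$ for $u=\check\varphi_j(x-\cdot)$, and $u$ has spectrum in $R_j$. By \eqref{Kernel},
\[
 (\eta_j*|u|^{r/2})(y)\leq\eta_j(y-x)\int(1+2^j|x-z|)^{n+1}|u(z)|^{r/2}\,dz
 \leq c\,2^{jnr/2}(1+2^j|x-y|)^{-n-1}.
\]
Apply Lemma \ref{Cut} with $r/2$ in place of $r$ and with $K,L$ interchanged. It gives $u=\sum_k\mu_kb_k$ with $[L,K]$-atoms $b_k$ at $Q_{j,k}$ and
\[
 |\mu_k|\leq c\,2^{jn}(1+|2^jx-k|)^{-2(n+1)/r}.
\]
The sum over $k$ in \eqref{PairEst} is therefore bounded uniformly in $j$ and $x$. Summing \eqref{PairEst} over $\nu=j+l$, we get
\[
 2^{js}|f_j(x)|\leq c\sum_{l\in\Z}2^{-\varepsilon|l|}\,T^r_{\min(j,j+l)}g_{j+l}(x),
\]
where terms with $j+l<0$ are zero. An index shift does not increase the quasi-norm of $X$. Hence Lemma \ref{Aver} yields, with $t=\min(1,p,q)$,
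\[
 \|f|\A\|^t\leq c\sum_{l\in\Z}2^{-\varepsilon|l|t}\,\|(g_\nu)|X\|^t\leq c\,\|\lambda|\seq\|^t .
\]
This proves (i).

\emph{Step 3: cutting the function.} Let $f\in\A$. Then $f_\nu\in L_p$, so $T^r_\nu f_\nu$ is finite by \eqref{Sup}. Lemma \ref{Cut} gives $f_\nu=\sum_m\lambda_{\nu,m}a_{\nu,m}$ with $(s,p)_{K,L}$-atoms $a_{\nu,m}$ and
\[
 \lambda_{\nu,m}=c_0C^{-1}2^{\nu(s-n/p)}\,T^r_\nu f_\nu(2^{-\nu}m).
\]
By \eqref{Slow} we have $g_\nu\leq c\,T^r_\nu(2^{\nu s}f_\nu)$, and Lemma \ref{Aver} gives $\|\lambda|\seq\|\leq c\,\|f|\A\|$. By Step 1 the series \eqref{Series} converges unconditionally. Summing first over $m$ shows that its sum is $\sum_\nu f_\nu=f$. This proves (ii).
\end{proof}

\begin{Remark}
The atoms and the sequence spaces do not involve the functions $\varphi_j$. So the proof also shows that $\A$ is independent of the resolution of unity, a fact we have not used.
\end{Remark}

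\begin{Remark}\label{Sets}
In the proof of (i), the cubes carrying the atoms $a_{\nu,m}$ enter only through \eqref{Count}. That estimate holds, up to a constant, if $Q_{\nu,m}$ in \eqref{Step} is replaced by a measurable set $E_{\nu,m}$ and the support condition on $a_{\nu,m}$ is replaced by
\[
 \diam(E_{\nu,m}\cup\supp a_{\nu,m})\leq c\,2^{-\nu},\qquad
 |E_{\nu,m}|\geq c^{-1}2^{-\nu n},\qquad
 |E_{\nu,m}\cap E_{\nu,m'}|=0\quad(m\neq m').
\]
Hence (i) and \eqref{Conv} hold in this setting too.
\end{Remark}

\section{Key theorems}

Both applications follow the plan of \cite{Skr98,Sch13}: the operation preserves \eqref{A2} and \eqref{A3}. To define the operations we let $f\in\A$ act on compactly supported $u\in\Ho L$, where $L\geq0$ and $L>\sigma-s$.

The standard mollifications $u_\delta$, $0<\delta<1$, are bounded in $\Ho L$, are supported in a fixed ball and converge to $u$ in $L_1$. Test any representation \eqref{Series} against $u_\delta$. Level $\nu$ contributes a fixed finite number of terms, and by \eqref{Conv} their sum is $O(2^{-\varepsilon\nu})$ uniformly in $\delta$. By dominated convergence,
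\begin{equation}\label{Ext}
 f(u):=\lim_{\delta\to0}f(u_\delta)=\sum_{\nu,m}\lambda_{\nu,m}\int a_{\nu,m}u .
\end{equation}
The limit does not involve the representation, and it equals $\int fu$ if $f$ is locally integrable. Formula \eqref{Ext} holds equally for the series of Remark \ref{Sets}.

\subsection{Pointwise multipliers}
For $\varphi\in\Ho L$ the product $\varphi f$ is defined by $(\varphi f)(\psi)=f(\varphi\psi)$, $\psi\in C_c^\infty$.

\begin{Theorem}[\cite{Tri92,Sch13}]
Let $\rho>\max(s,\sigma-s)$. Then for all $\varphi\in\Ho\rho$ and $f\in\A$
\[
 \|\varphi f|\A\|\leq c\,\|\varphi|\Ho\rho\|\,\|f|\A\| .
\]
\end{Theorem}

\begin{proof}
Note that $\rho>0$, and represent $f$ by Theorem \ref{Main}\,(ii) with $K=L=\rho$. If $b$ is a $[\rho,\rho]$-atom, then $\varphi b$ is $c\,\|\varphi|\Ho\rho\|$ times such an atom. Indeed, \eqref{A2} follows from \eqref{Dil} and the product estimate in $\Ho\rho$, and \eqref{A3} follows by testing $b$ against $\varphi\psi$. By \eqref{Ext} we have $\varphi f=\sum\lambda_{\nu,m}\varphi a_{\nu,m}$, so Theorem \ref{Main}\,(i) applies.
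\end{proof}

\subsection{Diffeomorphisms}

\begin{Definition}
Let $\rho\geq1$. A \emph{$\rho$-diffeomorphism} is a bi-Lipschitz bijection $\varphi$ of $\re$ whose Jacobian matrix $J\varphi$ has entries in $\Ho{\rho-1}$. For $\rho=1$ the last condition is automatic.
\end{Definition}

\begin{Remark}
In \cite{Sch13} the bi-Lipschitz bounds are required only at distances up to one if $\rho=1$, and are replaced by injectivity and $|\det J\varphi|\geq c>0$ if $\rho>1$. This describes the same maps. They are local homeomorphisms by invariance of domain, and a local homeomorphism of $\re$ with $\inf_x\liminf_{y\to x}|\varphi(y)-\varphi(x)|/|y-x|>0$ is a bijection with Lipschitz inverse, by Hadamard's theorem in the form given by John \cite{Joh68}.
\end{Remark}

We need two facts from calculus. First,
\begin{equation}\label{Chain}
 \|h\circ\varphi|\Ho t\|\leq c\,\|h|\Ho t\|,\qquad0\leq t\leq\rho,
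\end{equation}
where $c$ depends on $\varphi$ only through a bound for $\|J\varphi|\Ho{\rho-1}\|$. This is clear for $t\leq1$, and it passes from $t-1$ to $t$ by $\nabla(h\circ\varphi)=((\nabla h)\circ\varphi)\,J\varphi$.

Second, $\varphi^{-1}$ is a $\rho$-diffeomorphism. It is certainly a $1$-diffeomorphism. If $\rho>1$, then $\det J\varphi$ has constant sign and is bounded away from zero, so $(J\varphi)^{-1}$ has entries in $\Ho{\rho-1}$ by Cramer's rule. If $\varphi^{-1}$ is a $t$-diffeomorphism, then \eqref{Chain} and $J(\varphi^{-1})=(J\varphi)^{-1}\circ\varphi^{-1}$ show that it is a $\min(t+1,\rho)$-diffeomorphism, and we iterate.

It follows that $\varphi_*\psi=(\psi\circ\varphi^{-1})\,|\det J(\varphi^{-1})|$ defines a bounded operator on $\Ho{\rho-1}$. For $f\in\A$ and $\rho-1>\sigma-s$ we put $(f\circ\varphi)(\psi)=f(\varphi_*\psi)$, $\psi\in C_c^\infty$. For locally integrable $f$ this is the ordinary composition.

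\begin{Theorem}[\cite{Sch13}]
Let $\rho\geq1$ and $\rho>\max(s,1+\sigma-s)$, and let $\varphi$ be a $\rho$-diffeomorphism. Then $f\mapsto f\circ\varphi$ maps $\A$ onto itself, and
\[
 \|f\circ\varphi|\A\|\leq c_\varphi\,\|f|\A\| .
\]
\end{Theorem}

\begin{proof}
Represent $f$ by Theorem \ref{Main}\,(ii) with $K=\rho$ and $L=\rho-1$. By \eqref{Ext} and a change of variables, $f\circ\varphi=\sum\lambda_{\nu,m}\,a_{\nu,m}\circ\varphi$.

Let $b$ be a $[K,L]$-atom of level $\nu$. The maps $\Phi_\nu=2^\nu\varphi(2^{-\nu}\cdot)$ have Jacobians $(J\varphi)(2^{-\nu}\cdot)$, which are bounded in $\Ho{\rho-1}$ by \eqref{Dil}. By \eqref{Chain} and the identities
\[
 (b\circ\varphi)(2^{-\nu}\cdot)=b(2^{-\nu}\cdot)\circ\Phi_\nu,\qquad\int\psi\,(b\circ\varphi)=\int(\varphi_*\psi)\,b,
\]
the function $b\circ\varphi$ satisfies \eqref{A2} and \eqref{A3} up to a constant factor. So Remark \ref{Sets} applies with $E_{\nu,m}=\varphi^{-1}(Q_{\nu,m})$, and the associated step functions are $g_\nu\circ\varphi$. A bi-Lipschitz change of variables is bounded on $L_p$, hence
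\[
 \|f\circ\varphi|\A\|\leq c\,\|(g_\nu\circ\varphi)|X\|\leq c\,\|(g_\nu)|X\|\leq c\,\|f|\A\| .
\]
In the same way $f\circ\varphi^{-1}=\sum\lambda_{\nu,m}\,a_{\nu,m}\circ\varphi^{-1}$ belongs to $\A$. By \eqref{Ext}, composition with $\varphi$ acts on this series term by term and returns $f$. So the map is onto.
\end{proof}

\end{document}
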